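# A short proof that magnetic Thomas–Fermi theory is asymptotically exact at positive temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hauksson and Yngvason proved that the grand canonical pressure of Coulomb matter in a constant magnetic field is asymptotic to the magnetic Thomas–Fermi pressure as $Z\to\infty$ with $B/Z^3\to0$. We give a short proof under weaker assumptions on the confining potential. The main observation is that $e^{-t}-\ln(1+e^{-t})$ is convex, so the Golden–Thompson inequality turns an easy semiclassical lower bound into the matching upper bound. The resulting error does not depend on the mean field. Hence no Hartree theory and no uniform estimates on minimizers are needed.

## 1. Introduction

### The theorem

Let $B\ge0$ and $A(x)=\frac B2(-x_2,x_1,0)$, and let $H_0=[\sigma\cdot(-i\nabla+A)]^2$ act on $L^2(\mathbb R^3;\mathbb C^2)$. Fix finitely many charges $z_m$ and positions $X_m$, and a confining potential $W$. Put
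$$
\beta=\frac B{Z^{4/3}},\qquad \ell=Z^{-1/3}(1+\beta)^{-2/5},\qquad
V_{Z,B}(x)=\frac Z\ell W\Big(\frac x\ell\Big)-\sum_m\frac{Zz_m}{|x-\ell X_m|}.
$$
Write $\operatorname{Tr}$ for the trace on fermionic Fock space, $\operatorname{tr}$ for the one-particle trace, and $d\Gamma$ for second quantization. The quantum pressure is
$$
P^{\rm QM}=T\ln\operatorname{Tr}\exp\Big[-\frac1T\Big(d\Gamma(H_0+V_{Z,B}-\mu)+\sum_{i<j}|x_i-x_j|^{-1}\Big)\Big].
$$
The integrated density of states of $H_0$ and the pressure of the free gas are
$$
G_B(E)=\frac B{2\pi^2}\Big(E^{1/2}+2\sum_{\nu\ge1}(E-2\nu B)_+^{1/2}\Big),\qquad
P_{T,B}(\mu)=T\int_0^\infty\ln\big(1+e^{(\mu-E)/T}\big)\,dG_B(E).
$$
Here $t_\pm=\max(\pm t,0)$ and $G_0(E)=E^{3/2}/(3\pi^2)$. The normalization is that of [LSY]. (The formulas for the free pressure printed in [HY] differ from it, and from each other, by numerical factors.) The magnetic Thomas–Fermi pressure is
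$$
P^{\rm MTF}=\inf_{\rho}\Big\{\int P_{T,B}\big(\mu-V_{Z,B}-\rho*|x|^{-1}\big)\,dx+\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy\Big\}.
$$
Here and below, such infima run over all $\rho\ge0$ of finite Coulomb energy.

**Theorem.** *Fix $\tilde T>0$ and $\tilde\mu\in\mathbb R$. Let $W\in L^1_{\rm loc}(\mathbb R^3)$ be bounded below, with $e^{-W/(2\tilde T)}\in L^1$. Let $T=\tilde TZ/\ell$ and $\mu=\tilde\mu Z/\ell$. If $Z\to\infty$ and $B/Z^3\to0$, then*
$$P^{\rm QM}/P^{\rm MTF}\to1 .$$

This contains Theorem 1.1 of Hauksson and Yngvason [HY]. They assume that $W$ is continuous and tends to infinity, and that $e^{-W/\tau}\in L^1$ for all $\tau>0$. They also assume that the equations $W^r*g_r^2=W$, for mollifiers $g_r^2$, have solutions $W^r$ with suitable convergence and domination properties.

### Previous results

At $T=0$, asymptotic exactness is due to Lieb and Simon [LS] without a field, and to Yngvason [Y] and Lieb, Solovej and Yngvason [LSY] with a field. Fournais and Madsen [FM] treat general interactions in strong fields at $T=0$.

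At $T>0$, the case $B=0$ is due to Narnhofer and Thirring [NT]. Lewin, Madsen and Triay [LMT] treat the canonical ensemble, for fields too weak to affect the limiting free energy. To my knowledge, [HY] is the only previous proof at $T>0$ in the full range $B\ll Z^3$.

### What is new

The new result is Proposition 3, an explicit two-sided bound on the interacting pressure for potentials that are bounded below. Its upper bound comes from the splitting
$$\ln(1+e^{-t})=e^{-t}-\psi(t),\qquad \psi\text{ convex and decreasing}.$$
It removes the continuity and deconvolution hypotheses on $W$. The whole proof compares with [HY] as follows.

| In [HY] | Here |
|---|---|
| The quantum mean-field functional and the solution of the Hartree equation | Not needed |
| Uniform $L^p$ estimates for two families of minimizers, used to pass from functionals to their infima | Not needed, since the error is independent of $\rho$ |
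| A semiclassical upper bound by deconvolution and perturbation estimates | The Golden–Thompson inequality |
| The Lieb–Thirring bound on the Coulomb repulsion, quoted | Completing a square |
| The magnetic Lieb–Thirring inequality, quoted and used repeatedly | One operator inequality, proved in a few lines |

The remaining ingredients are known, and we include their proofs.

- Section 3 is the Berezin–Lieb argument [Be, L1] for the magnetic coherent operators of [Y, LSY]. We write it with the spectral theorem, so that no Landau eigenfunctions appear.
- The trial state follows Lieb [L2].
- The smearing of charges is Onsager's [O].
- Lemma 5 uses Rumin's method [R], which was applied to constant magnetic fields in [FO].

## 2. Scaling and standard facts

The constants $c,C>0$, and those implicit in $\asymp$, are independent of $Z$ and $B$.

Measure lengths in units of $\ell$ and energies in units of $T$. The kinetic energy becomes
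$$
K=h^2[\sigma\cdot(-i\nabla+\ell^2A)]^2,\qquad h^2=\frac1{T\ell^2}=\tilde T^{-1}\big(Z^{-5/3}+B/Z^3\big)^{2/5}.
$$
Thus $cZ^{-1/3}\le h\to0$. The coupling constant and the one-body potential become
$$
\lambda=\frac1{\tilde TZ},\qquad V=\tilde T^{-1}\Big(W-\tilde\mu-\sum_m\frac{z_m}{|x-X_m|}\Big).
$$

The integrated density of states of $K$ is $G(E)=\ell^3G_B(TE)$. Comparing the sum over $\nu$ with an integral gives $G_B(E)\asymp BE^{1/2}+E^{3/2}$. Therefore
$$
G(E)\asymp Z\Big(\frac\beta{1+\beta}E^{1/2}+(1+\beta)^{-3/5}E^{3/2}\Big).
$$
The sum of the two coefficients lies between $1$ and $2$, so
$$
G(1)\ge cZ,\qquad G(E)\le CZ(1+E^{3/2}),\qquad k:=\int e^{-E}dG\le\int e^{-E/2}dG\le CZ. \tag{1}
$$

Call a real potential $v\in L^1_{\rm loc}$ *admissible* if $\int(e^{-v_+/2}+v_-^{5/2})<\infty$. The potential $V$ is admissible and does not depend on $Z$ or $B$. Operators are defined by quadratic forms. Inequality (9) below shows that $v_-$ is form bounded by $K$ with relative bound at most $1/2$. Put
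$$
\phi(t)=\ln(1+e^{-t}),\qquad \Phi_\rho=\lambda\,\rho*|x|^{-1},\qquad D(\rho)=\tfrac12\int\rho\,\Phi_\rho .
$$
On $\mathbb R^3\times[0,\infty)$ we use the measure $d\omega=dy\,dG(E)$. In integrals against $\omega$, potentials are evaluated at $y$. For admissible $v$ define
$$
H_v=d\Gamma(K+v)+\sum_{i<j}\frac\lambda{|x_i-x_j|},\qquad \mathsf Q(v)=\ln\operatorname{Tr}e^{-H_v},
$$
$$
\mathcal P_v[\rho]=\int\phi(E+v+\Phi_\rho)\,d\omega+D(\rho),\qquad \mathsf M(v)=\inf_\rho\mathcal P_v[\rho].
$$
Then $P^{\rm QM}=T\,\mathsf Q(V)$. Replacing $\rho$ by $\ell^3\rho(\ell\,\cdot)$ gives $P^{\rm MTF}=T\,\mathsf M(V)$. It therefore suffices to prove
$$
\mathsf Q(V)-\mathsf M(V)=o(Z)\qquad\text{and}\qquad \mathsf M(V)\ge cZ. \tag{2}
$$

We use four textbook facts.

**(a) Landau's density of states.** For a Borel function $f\ge0$ and a real function $\chi(x)$,
$$\operatorname{tr}\big(\chi f(K)\chi\big)=\int\chi^2\,dx\int f\,dG .$$

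**(b) Electrostatics** [LL, Theorems 9.7 and 9.8]. The form $D$ is strictly positive definite. If $\eta$ is a radial probability density, then $\eta*|x|^{-1}\le|x|^{-1}$. In particular, $\Phi_\rho*\eta\le\Phi_\rho$ for $\rho\ge0$.

**(c) Gibbs' principle.** $\ln\operatorname{Tr}e^{-H}$ is the supremum of entropy minus energy over states of finite energy. For $H=d\Gamma(L)$ it equals $\operatorname{tr}\phi(L)$.

**(d) The Golden–Thompson inequality** [S, Chapter 8]. If $L,L'$ are self-adjoint and bounded below, and $L+L'$ is essentially self-adjoint, then $\operatorname{tr}e^{-L-L'}\le\operatorname{tr}(e^{-L'/2}e^{-L}e^{-L'/2})$.

By (a) and (d), for $t>0$ and $u\in L^1_{\rm loc}$ bounded below,
$$
\operatorname{tr}e^{-tK-u}\le\int e^{-tE}dG\int e^{-u}dx. \tag{3}
$$
To obtain this for rough $u$, apply (d) to the locally bounded potentials $\min(u,n+|x|^2)\le u$ and let $n\to\infty$.

Both $\mathsf Q$ and $\mathsf M$ are **nonnegative, decreasing and convex** in $v$. For $\mathsf Q$ this follows from (c). For $\mathsf M$, convexity holds because $\mathcal P_v[\rho]$ is jointly convex in $(v,\rho)$.

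## 3. Two applications of Jensen's inequality

Let $g\in C_c^\infty(\mathbb R^3)$ be real and radial, with $\int g^2=1$. Put
$$
g_y=g(\cdot-y),\qquad \eta=g^2,\qquad \kappa=h^2\int|\nabla g|^2,\qquad \bar v=v*\eta+\kappa .
$$
For a Borel function $a(y,E)$ with values in $[0,1]$, define
$$
\hat a=\int g_y\,a(y,K)\,g_y\,dy,\qquad \rho_a(y)=\int a(y,E)\,dG(E).
$$
The first integral is a weak integral. Clearly $\hat1=1$ and $0\le\hat a\le1$. Traces of products of nonnegative operators are understood in the form sense, with values in $[0,\infty]$.

**Lemma 1.** *For every function $u(x)\ge0$,*
$$
\operatorname{tr}(u\hat a)=\int(u*\eta)\,a\,d\omega,\qquad \operatorname{tr}(K\hat a)=\int(E+\kappa)\,a\,d\omega .
$$
*In particular, $\hat a$ has trace $\int a\,d\omega$ and density $\rho_a*\eta$.*

*Proof.* The first identity is (a) with $\chi=u^{1/2}g_y$, integrated over $y$.

For the second, integration by parts gives the localization formula
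$$
\|K^{1/2}g_y\xi\|^2=\operatorname{Re}\langle g_y\xi,g_yK\xi\rangle+h^2\big\||\nabla g_y|\xi\big\|^2,\qquad \xi\in\operatorname{dom}K .
$$
Let $f\ge0$ be bounded with compact support, and let $(\xi_j)$ be an orthonormal basis. Insert $\xi=f(K)^{1/2}\xi_j$ and sum over $j$. By (a),
$$
\operatorname{tr}\big(K\,g_yf(K)g_y\big)=\operatorname{tr}\big(g_yKf(K)g_y\big)+h^2\operatorname{tr}\big(|\nabla g_y|f(K)|\nabla g_y|\big)=\int(E+\kappa)f\,dG .
$$
Monotone convergence extends this to $f=a(y,\cdot)$. Now integrate over $y$. ∎

Let $s(t)=-t\ln t-(1-t)\ln(1-t)$ on $[0,1]$.

**Lemma 2.**

1. *If $\int a\,d\omega<\infty$, then $\operatorname{tr}s(\hat a)\ge\int s(a)\,d\omega$.*
2. *If $u$ is admissible and bounded below, and $F\ge0$ is convex on $\mathbb R$, then $\operatorname{tr}F(K+u)\ge\int F(E+\bar u)\,d\omega$.*

*Proof.* Let $(\xi_j)$ be an orthonormal basis. The set functions $S\mapsto\langle\xi_j,\widehat{1_S}\,\xi_j\rangle$ are probability measures, and by Lemma 1 their sum is $\omega$. So they have densities $w_j\ge0$ with respect to $\omega$, and
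$$\int w_j\,d\omega=1,\qquad \sum_jw_j=1\quad\omega\text{-a.e.}$$

For part 1, let the $\xi_j$ diagonalize the trace class operator $\hat a$. Its eigenvalues are $\int aw_j\,d\omega$. Since $s$ is concave,
$$\operatorname{tr}s(\hat a)\ge\sum_j\int s(a)w_j\,d\omega=\int s(a)\,d\omega .$$

For part 2, we may assume $u\ge0$, by adding a constant to $u$ and translating $F$. By (3), $K+u$ has an eigenbasis $\xi_j$, with eigenvalues $\varepsilon_j\ge0$. For every Borel set $S$, Lemma 1 gives
$$\int_S\sum_j\varepsilon_jw_j\,d\omega=\operatorname{tr}\big((K+u)\widehat{1_S}\big)=\int_S(E+\bar u)\,d\omega .$$
Hence $E+\bar u=\sum_j\varepsilon_jw_j$ almost everywhere, and so $F(E+\bar u)\le\sum_jF(\varepsilon_j)w_j$. Integrate against $\omega$. ∎

## 4. Potentials that are bounded below

**Proposition 3.** *If $v$ is admissible and bounded below, then*
$$
0\le \mathsf Q(v)-\mathsf M(\bar v)\le k\Big(e^{D(\eta)}\int e^{-v}-\int e^{-\bar v}\Big).
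$$

In both halves of the proof we use Jensen's inequality in the form
$$
e^{-t\bar v}\le e^{-tv}*\eta\qquad(t>0). \tag{4}
$$

*Proof of the upper bound.* Fix any $\rho\ge0$ with $D(\rho)<\infty$. Expand $D\big(\sum_{i=1}^N\eta(\cdot-x_i)-\rho\big)\ge0$ and apply (b) to the terms with $i\ne j$. This gives
$$
\sum_{i<j}\frac\lambda{|x_i-x_j|}\ge\sum_{i}(\Phi_\rho*\eta)(x_i)-ND(\eta)-D(\rho).
$$
The case $N=1$ shows that $\Phi_\rho*\eta$ is bounded. Put $u=v+\Phi_\rho*\eta-D(\eta)$. Then $H_v\ge d\Gamma(K+u)-D(\rho)$, so
$$
\mathsf Q(v)\le\operatorname{tr}\phi(K+u)+D(\rho). \tag{5}
$$

Let $\psi(t)=e^{-t}-\phi(t)$. This function is convex, because
$$\phi''(t)=\frac{e^{-t}}{(1+e^{-t})^2}\le e^{-t}.$$
It tends to $0$ at $+\infty$, so it is also nonnegative and decreasing. By (b), $\bar u\le\bar v+\Phi_\rho$. Apply (3) to the exponential and Lemma 2 to $\psi$:
$$
\begin{aligned}
\operatorname{tr}\phi(K+u)&=\operatorname{tr}e^{-K-u}-\operatorname{tr}\psi(K+u)\\
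&\le k\int e^{-u}-\int\psi(E+\bar v+\Phi_\rho)\,d\omega\\
&=\int\phi(E+\bar v+\Phi_\rho)\,d\omega+k\int\big(e^{-u}-e^{-\bar v-\Phi_\rho}\big).
\end{aligned} \tag{6}
$$
All terms are finite by (3) and (4). Since $e^{-\Phi_\rho*\eta}\le e^{-\Phi_\rho}*\eta$ and $\eta$ is even, the last integral is at most
$$
\int\big(e^{D(\eta)}\,e^{-v}*\eta-e^{-\bar v}\big)\,e^{-\Phi_\rho}.
$$
The bracket is nonnegative by (4), so we may drop the factor $e^{-\Phi_\rho}\le1$. Thus (5) and (6) give
$$
\mathsf Q(v)\le\mathcal P_{\bar v}[\rho]+k\Big(e^{D(\eta)}\int e^{-v}-\int e^{-\bar v}\Big).
$$
Take the infimum over $\rho$. ∎

*Proof of the lower bound.* We first find $\rho\ge0$ such that
$$
\rho=\rho_a,\qquad\text{where}\quad a=\big(1+e^{E+\bar v+\Phi_\rho}\big)^{-1}. \tag{7}
$$
Since $e^{-\bar v}\in L^1\cap L^\infty$, the convex set $\mathcal C=\{\rho:0\le\rho\le ke^{-\bar v}\}$ is weakly sequentially compact in $L^2$. If $\rho_n\rightharpoonup\rho$ in $\mathcal C$, then $\Phi_{\rho_n}\to\Phi_\rho$ pointwise and boundedly, because $|x|^{-1}$ lies in $L^2_{\rm loc}$ and vanishes at infinity. Also
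$$D(\rho_n)-D(\rho)=\tfrac12\int(\rho_n+\rho)(\Phi_{\rho_n}-\Phi_\rho).$$
Dominated convergence now gives $\mathcal P_{\bar v}[\rho_n]\to\mathcal P_{\bar v}[\rho]$. So $\mathcal P_{\bar v}$ has a minimizer $\rho$ on $\mathcal C$.

Define $a$ from this $\rho$ as in (7). Then $a\le e^{-E-\bar v}$, so $\rho_a\in\mathcal C$, and minimality gives
$$
0\le\frac d{dt}\mathcal P_{\bar v}[\rho+t(\rho_a-\rho)]\Big|_{t=0^+}=-2D(\rho_a-\rho).
$$
By (b), this proves (7).

Let $\gamma_j$ and $\xi_j$ be the eigenvalues and eigenfunctions of $\hat a$. Note that $\sum_j\gamma_j=\int\rho<\infty$. Occupy the orbitals $\xi_j$ independently with probabilities $\gamma_j$. The resulting mixture of Slater determinants has the following properties.

- Its entropy is $\sum_js(\gamma_j)\ge\int s(a)\,d\omega$, by Lemma 2.
- Its one-body energy is $\int(E+\bar v)\,a\,d\omega$, by Lemma 1. This is finite, because $a\le e^{-E-\bar v}$ and $e^{-\bar v/2}\in L^1$ by (4).
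- Exchange terms only lower its repulsion, which is therefore at most $D\big(\sum_j\gamma_j|\xi_j|^2\big)=D(\rho*\eta)$. By (b), this is at most $D(\rho)$.

For $a=(1+e^t)^{-1}$ we have $s(a)=\phi(t)+ta$. Hence Gibbs' principle and (7) give
$$
\begin{aligned}
\mathsf Q(v)&\ge\int\big[s(a)-(E+\bar v)a\big]\,d\omega-D(\rho)\\
&=\int\phi(E+\bar v+\Phi_\rho)\,d\omega+\int\rho\,\Phi_\rho-D(\rho)
=\mathcal P_{\bar v}[\rho]\ge\mathsf M(\bar v).\qquad∎
\end{aligned}
$$

**Corollary 4.** *If $v$ is fixed, admissible and bounded below, then $\mathsf Q(v)-\mathsf M(v)=o(Z)$.*

*Proof.* Since $\ln(1+t)$ is $1$-Lipschitz on $[0,\infty)$ and $\Phi_\rho\ge0$, we have
$$|\mathcal P_v[\rho]-\mathcal P_{\bar v}[\rho]|\le k\|e^{-v}-e^{-\bar v}\|_1$$
for every $\rho$. With Proposition 3 and (1), this yields
$$
|\mathsf Q(v)-\mathsf M(v)|\le CZ\Big[(e^{D(\eta)}-1)\|e^{-v}\|_1+2\|e^{-v}-e^{-\bar v}\|_1\Big]. \tag{8}
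$$
Choose $g(x)=r^{-3/2}\zeta(x/r)$, with a fixed profile $\zeta$ and $r=h^{1/2}$. Then
$$\kappa\le Ch\to0,\qquad D(\eta)\le C/(Zr)\le CZ^{-5/6}\to0 .$$
By Lebesgue's differentiation theorem, $\bar v\to v$ almost everywhere. By (4), $\int e^{-\bar v}\le\int e^{-v}$. Therefore
$$\|e^{-v}-e^{-\bar v}\|_1\le2\int(e^{-v}-e^{-\bar v})_+\to0$$
by dominated convergence. So the bracket in (8) tends to zero. ∎

## 5. The Coulomb singularities

By convexity, a bound of the right order is enough to remove the singularities.

**Lemma 5.** *For admissible $v$, both $\mathsf Q(v)$ and $\mathsf M(v)$ are at most $CZ\int(e^{-v_+}+v_-^{5/2})$, with $C$ independent of $v$.*

*Proof.* For $t>0$ let $\chi_t=1_{\{v_->t\}}$ and $\Pi_t=1_{[0,4t]}(K)$. For every $\xi$,
$$\|\chi_t\xi\|^2\le2\|(1-\Pi_t)\xi\|^2+2\|\chi_t\Pi_t\xi\|^2 .$$
We have $\int_0^\infty\chi_t\,dt=v_-$ and $\int_0^\infty(1-\Pi_t)\,dt=K/4$. Integration over $t$ therefore gives
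$$
v_-\le\tfrac12K+R,\qquad R=2\int_0^\infty\Pi_t\chi_t\Pi_t\,dt\ge0. \tag{9}
$$
By (a),
$$\operatorname{tr}R=2\int_0^\infty|\{v_->t\}|\,G(4t)\,dt\le2\int v_-G(4v_-)\,dx .$$
The Pauli principle gives $d\Gamma(R)\le\operatorname{tr}R$. Dropping the repulsion, we get $H_v\ge d\Gamma(\frac12K+v_+)-\operatorname{tr}R$. Using $\phi(t)\le e^{-t}$ and (3),
$$
\mathsf Q(v)\le\int e^{-E/2}dG\int e^{-v_+}dx+2\int v_-G(4v_-)\,dx. \tag{10}
$$

The right side of (10) also bounds $\mathsf M(v)\le\mathcal P_v[0]$. Indeed, $\phi$ is decreasing and $1$-Lipschitz, so
$$\phi(E+v)\le e^{-E/2-v_+}+(v_--E/2)_+ .$$
Finally, insert (1) into (10) and use $v_-\le e^{-v_+}+v_-^{5/2}$. ∎

**Proof of the Theorem.** We verify the two claims in (2).

Let $V_n=\max(V,-n)$ and $\theta_n=\|V_n-V\|_{5/2}$, so that $\theta_n\to0$. If some $\theta_n$ vanishes, the first claim is Corollary 4. Otherwise, for large $n$ we have $0<\theta_n<1$ and
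$$
V=(1-\theta_n)V_n+\theta_nU_n,\qquad U_n:=V_n-\frac{V_n-V}{\theta_n}.
$$
Here $(U_n)_+=V_+$ and $\|(U_n)_-\|_{5/2}\le\|V_-\|_{5/2}+1$. Let $\mathsf Y$ denote either $\mathsf Q$ or $\mathsf M$. Monotonicity, convexity, nonnegativity and Lemma 5 give
$$
0\le\mathsf Y(V)-\mathsf Y(V_n)\le\theta_n\mathsf Y(U_n)\le CZ\theta_n,
$$
with $C$ independent of $n$. Applying Corollary 4 to $V_n$, we obtain
$$\limsup Z^{-1}|\mathsf Q(V)-\mathsf M(V)|\le C\theta_n .$$
Letting $n\to\infty$ proves the first claim.

For the second claim, fix a unit cube $\Lambda$. If $D(\rho)\ge Z$, then $\mathcal P_V[\rho]\ge Z$. Otherwise, since $D(1_\Lambda)\le C/Z$, the Cauchy–Schwarz inequality gives
$$\int_\Lambda\Phi_\rho\le2D(\rho)^{1/2}D(1_\Lambda)^{1/2}\le C .$$
Restrict the integral in $\mathcal P_V[\rho]$ to $\Lambda\times[0,1]$. Jensen's inequality and (1) give
$$
\mathcal P_V[\rho]\ge G(1)\,\phi\Big(1+\int_\Lambda V+C\Big)\ge cZ .
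$$
Hence $\mathsf M(V)\ge cZ$. This proves (2), and with it the Theorem. ∎
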